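\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=1in, bottom=1in, right=1in, left=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}

\begin{document}

\title[The first normal Hilbert coefficient]{A short proof of the vanishing theorem for the first normal Hilbert coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ma and Quy showed that if $(R,\m)$ is a Noetherian local ring whose completion is reduced and $S_2$, and $Q$ is a parameter ideal with $\overline{e}_1(Q)=0$, then $R$ is regular and $\m/Q$ is cyclic. We give a short proof. It embeds $\widehat{R}$ in a free module over a Gorenstein ring and compares $\overline{e}_1(Q)$ with the ordinary first Hilbert coefficient of the cokernel. The same comparison recovers the non-negativity of $\overline{e}_1(Q)$ and proves a conjecture of Ma and Quy on BCM and tight Hilbert coefficients.
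\end{abstract}

\maketitle

\section{Introduction}

Fix a $d$-dimensional Noetherian local ring $(R,\m)$ with reduced completion, and an $\m$-primary ideal $I$. By a theorem of Rees, the colengths of the integral closures of large powers of $I$ are given by a polynomial:
$$\ell(R/\overline{I^{n+1}})=\sum_{i=0}^d(-1)^i\,\overline{e}_i(I)\binom{n+d-i}{d-i}\qquad (n\gg0).$$
The $\overline{e}_i(I)$ are the normal Hilbert coefficients, and $\overline{e}_0(I)$ equals the multiplicity $e_0(I)$.

Vasconcelos \cite{V} asked whether $\overline{e}_1(I)$ is non-negative. Goto, Hong and Mandal \cite{GHM} proved this for unmixed $\widehat{R}$, and asked whether $\overline{e}_1(I)=0$ makes the normalization of $R$ regular. Ma and Quy \cite{MQ} settled that question for excellent rings by means of the following theorem, which extends work of Moral\`es, Trung and Villamayor \cite{MTV}. The purpose of this note is to give a simpler proof of it.

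\begin{theorem}[Ma--Quy; Theorem \ref{thm:vanishing} below]
\label{thm:intro}
Suppose that the completion of a Noetherian local ring $(R,\m)$ is reduced and $S_2$, and that $R$ has a parameter ideal $Q$ with $\overline{e}_1(Q)=0$. Then $R$ is regular and $\nu(\m/Q)\leq 1$.
\end{theorem}

The proof in \cite{MQ}, the only earlier one we know of, is an induction through generic hypersurface sections of $R$. It needs Bertini-type statements for the section, the specialization of integral closures following Hong and Ulrich \cite{HU}, an $S_2$-ification at each step, and the non-negativity theorem. Regularity is then lifted back by local cohomology, with a separate argument in dimension three that uses a complete big Cohen-Macaulay algebra. The base case rests on theorems of Huckaba--Marley \cite{HM} and Goto \cite{Go}.

We take no sections of $R$. Assume that $R$ is complete, write it as a quotient of a Gorenstein ring $A$ of the same dimension, and lift $Q$ to a parameter ideal $\q$ of $A$. Generators of the canonical module $\Hom_A(R,A)$ give an exact sequence $0\to R\to A^m\to C\to 0$, and we prove that
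$$\overline{e}_1(Q)\ \geq\ -e_1(\q,C)\ \geq\ 0.$$
The first inequality comes from counting lengths. The second involves only the ordinary Hilbert polynomial of a module, and a short induction shows that equality in it makes $\Hom_A(R,A)$ Cohen-Macaulay. If $R$ is $S_2$, then $R$ is Cohen-Macaulay too, and a few lines finish the proof. Like \cite{MQ}, we rely on the existence of big Cohen-Macaulay algebras. It is used once, in Proposition \ref{prop:closure}, and everything else we quote for Theorem \ref{thm:intro} is textbook material.

The argument applies equally to the BCM and tight Hilbert coefficients, and so proves \cite[Conjecture 3.12]{MQ}. For tight closure the statement is the following. It was previously obtained for Buchsbaum rings by Huong, Long and Quy \cite{HLQ}.

\begin{theorem}[Corollary \ref{cor:BCM}]
An excellent local ring of characteristic $p>0$ with reduced $S_2$ completion is $F$-rational if it has a parameter ideal $Q$ with $e_1^*(Q)=0$.
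\end{theorem}

Several ingredients come from earlier work. The idea of bounding $\overline{e}_1(Q)$ by contracting the powers of $Q$ from a big Cohen-Macaulay algebra is due to Ma and Quy. The second half of the proof of Proposition \ref{prop:closure} is Hochster's argument for solid closure \cite{Ho94}, and the case $n=1$ of that proposition is the inclusion of limit closure in integral closure proved in \cite{MQS}. Embeddings into free modules over a Gorenstein ring were used to study $e_1$ by Ghezzi, Goto, Hong, Ozeki, Phuong and Vasconcelos \cite[Sections 2 and 3]{GGHOPV}. Proposition \ref{prop:cokernel} is a variant of their vanishing theorem for modules, and the inequality in it is due to Mandal, Singh and Verma \cite{MSV}. We prove all of these statements in the form we need. What we add is the comparison of $\overline{e}_1(Q)$ with $e_1(\q,C)$, which joins them.

Local rings are commutative and Noetherian, $\ell$ denotes length, and $\nu$ denotes the minimal number of generators. Section 2 contains the preparation, and Section 3 contains the proofs of the two theorems.

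\section{Preliminaries}

We use the following properties of integral closure in a Noetherian ring $R$; see \cite[Sections 1.1, 6.8 and 9.1]{HS}. Membership in $\overline{I}$ can be tested modulo the minimal primes. If $R$ is a domain and $cr^k\in I^k$ for some $c\neq0$ and all $k\gg0$, then $r\in\overline{I}$. If $rN\subseteq IN$ for a faithful finitely generated module $N$, then $r\in\overline{I}$. If $(R,\m)$ is local and $I$ is $\m$-primary, then $\overline{I}\widehat{R}=\overline{I\widehat{R}}$.

Let $A$ be a Gorenstein local ring and $N$ a finitely generated $A$-module. We write $N^\vee=\Hom_A(N,A)$, and we count the zero module as maximal Cohen-Macaulay (MCM). If $N$ is MCM, then $\Ext^1_A(N,A)=0$ and $N^\vee$ is MCM. If $\depth N_\p\geq\min\{2,\dim A_\p\}$ for all primes $\p$ in the support of $N$, then $N\cong N^{\vee\vee}$. See \cite[Theorem 3.3.10 and Proposition 1.4.1]{BH}. The next lemma is also standard.

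\begin{lemma}
\label{lem:presentation}
Let $Q$ be a parameter ideal of a complete local ring $R$ of dimension $d$. Then $R$ is a quotient of a complete Gorenstein local ring $A$ of dimension $d$ that has a parameter ideal $\q$ with $\q R=Q$. If $R$ is $S_2$, then $R$ is equidimensional and $R\cong R^{\vee\vee}$.
\end{lemma}

\begin{proof}
Choose a surjection $S\to R$ with $S$ complete regular local, and extend it to $S[[X_1,\dots,X_d]]$ by sending the $X_i$ to generators of $Q$. Since $Q$ is $\m$-primary, the kernel contains elements $f_1,\dots,f_c$ that reduce modulo $(X_1,\dots,X_d)$ to a system of parameters of $S$. Take $A=S[[X_1,\dots,X_d]]/(f_1,\dots,f_c)$ and $\q=(X_1,\dots,X_d)A$.

A catenary $S_2$ local ring is equidimensional \cite[5.10.9]{EGA}. So if $R$ is $S_2$, then $\dim R_\p=d-\dim A/\p=\dim A_\p$ for every prime $\p$ of $A$ in the support of $R$, and the criterion above gives $R\cong R^{\vee\vee}$.
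\end{proof}

\subsection{Big Cohen-Macaulay algebras}
A module or algebra $B$ over a local ring $(A,\n)$ is \emph{balanced big Cohen-Macaulay} if $B\neq\n B$ and all systems of parameters of $A$ are $B$-regular sequences. Every complete local domain has a balanced big Cohen-Macaulay algebra, by Hochster and Huneke \cite{HH95} in equal characteristic and by Andr\'e \cite{A18} in mixed characteristic.

\begin{lemma}
\label{lem:functional}
Let $(A,\n)$ be a complete Gorenstein local ring, $\q=(x_1,\dots,x_d)$ a parameter ideal, and $B$ a balanced big Cohen-Macaulay $A$-module. If $b\in B\setminus\q^nB$, then there is an $A$-linear map $\psi\colon B\to A$ with $\psi(b)\notin\q^n$.
\end{lemma}

\begin{proof}
Suppose first that $n=1$. The module $E=H^d_\n(A)=\varinjlim A/(x_1^t,\dots,x_d^t)$ is the injective hull of $A/\n$, and $\Hom_A(E,E)=A$. Let $\eta\in E$ be the image of $1\in A/\q$. The transition maps in $B\otimes_AE=\varinjlim B/(x_1^t,\dots,x_d^t)B$ are injective because $B$ is balanced big Cohen-Macaulay, so $b\otimes\eta\neq0$. Hence some $A$-linear map $B\otimes_AE\to E$ is nonzero on $b\otimes\eta$. By adjunction it corresponds to a map $\psi\colon B\to\Hom_A(E,E)=A$ with $\psi(b)\eta\neq0$. Since $\q\eta=0$, we have $\psi(b)\notin\q$.

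In general, take $j<n$ with $b\in\q^jB\setminus\q^{j+1}B$, and write $b=\sum_{|\alpha|=j}x^\alpha b_\alpha$. Some $b_\beta$ lies outside $\q B$, so there is $\psi$ with $\psi(b_\beta)\notin\q$. The monomials $x^\alpha$ are a basis of the free $A/\q$-module $\q^j/\q^{j+1}$. Therefore $\psi(b)=\sum x^\alpha\psi(b_\alpha)\notin\q^{j+1}$, and in particular $\psi(b)\notin\q^n$.
\end{proof}

\begin{proposition}
\label{prop:closure}
Let $R,Q,A,\q$ be as in Lemma \ref{lem:presentation}, with $R$ equidimensional. If $r\in R$ satisfies $\phi(r)\in\q^n$ for every $\phi\in R^\vee$, then $r\in\overline{Q^n}$.
\end{proposition}

\begin{proof}
Let $D$ be the quotient of $R$ by a minimal prime; it suffices to show that the image of $r$ lies in $\overline{Q^nD}$. Let $B$ be a balanced big Cohen-Macaulay $D$-algebra. It is also one over $A$, because $\dim D=d$. Any $A$-linear map $B\to A$ composes with $R\to B$ to give an element of $R^\vee$. So Lemma \ref{lem:functional} shows that $r\in\q^nB$, and hence $r^k\in\q^{nk}B$ for all $k$.

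Since $1\notin\q B$, the same lemma provides $\psi\colon B\to A$ with $\psi(1)\neq0$. The composite $\theta\colon D\to B\to A$ is nonzero. It is then injective, because $D$ is a domain and $A$ has no nonzero submodule of dimension less than $d$. By the Artin--Rees lemma, there is an $s$ such that
$$\theta(r^k)\in\q^{nk}\cap\theta(D)\subseteq\q^{nk-s}\theta(D)\qquad(k\gg0).$$
Thus $r^k\in Q^{nk-s}D$. For any nonzero $c\in Q^sD$ we get $cr^k\in(Q^nD)^k$ for all $k\gg0$, so $r\in\overline{Q^nD}$.
\end{proof}

\subsection{Hilbert coefficients}
Let $\q$ be a parameter ideal of a local ring $(A,\n)$ of dimension $d\geq1$. For a finitely generated $A$-module $C$, of any dimension, we define $e_i(\q,C)$ by
$$\ell(C/\q^{n+1}C)=\sum_{i=0}^d(-1)^ie_i(\q,C)\binom{n+d-i}{d-i}\qquad(n\gg0).$$
The coefficient $e_0(\q,-)$ is additive on short exact sequences. If $C$ is MCM, then $\q^nC/\q^{n+1}C$ is a direct sum of $\binom{n+d-1}{d-1}$ copies of $C/\q C$, so $e_1(\q,C)=0$.

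Suppose that $A/\n$ is infinite and $H^0_\n(C)=0$. Then a general $x\in\q\setminus\n\q$ is superficial for $C$, so it is a nonzerodivisor on $C$ and satisfies $\q^{n+1}C:_Cx=\q^nC$ for $n\gg0$; see \cite[Section 8.5]{HS}. Hence $\ell(C/(xC+\q^{n+1}C))=\ell(C/\q^{n+1}C)-\ell(C/\q^nC)$ for $n\gg0$. When $d\geq2$ this gives
\begin{equation}
\label{eq:superficial}
e_1(\q/xA,\,C/xC)=e_1(\q,C),
\end{equation}
where the left side is computed over the $(d-1)$-dimensional ring $A/xA$.

\section{The main results}

\subsection{Non-negativity of $\overline{e}_1(Q)$}
We start with the statement about ordinary Hilbert coefficients.

\begin{proposition}
\label{prop:cokernel}
Let $(A,\n)$ be a Gorenstein local ring of dimension $d\geq1$ and $\q$ a parameter ideal. Let $0\to M\to F\to C\to0$ be an exact sequence of finitely generated $A$-modules with $F$ free. Then $e_1(\q,C)\leq0$. If equality holds, then $F^\vee\to M^\vee$ is surjective and $M^\vee$ is MCM.
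\end{proposition}

\begin{proof}
The faithfully flat extension $A\to A[t]_{\n A[t]}$ affects neither the hypotheses nor the conclusions, so we may assume that $A/\n$ is infinite. Write $H=H^0_\n(C)=M'/M$ and $C'=C/H=F/M'$. For $n\gg0$ we have $H\cap\q^{n+1}C=0$, and so
\begin{equation}
\label{eq:torsion}
\ell(C/\q^{n+1}C)=\ell(C'/\q^{n+1}C')+\ell(H).
\end{equation}

We argue by induction on $d$. If $d=1$, then $C'$ is MCM and \eqref{eq:torsion} gives $e_1(\q,C)=-\ell(H)\leq0$. In case of equality $C$ is MCM, so $\Ext^1_A(C,A)=0$ and $F^\vee\to M^\vee$ is surjective. The module $M^\vee$ is MCM because a generator of $\q$ is a nonzerodivisor on it.

Let $d\geq2$. Then $e_1(\q,C)=e_1(\q,C')$ by \eqref{eq:torsion}, and $(M')^\vee\to M^\vee$ is an isomorphism because $H^\vee=\Ext^1_A(H,A)=0$. Replacing $M$ by $M'$, we may assume that $H=0$. Choose $x$ as in \eqref{eq:superficial} and put $A_1=A/xA$, a Gorenstein ring of dimension $d-1$. As $x$ is a nonzerodivisor on $C$, the sequence
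$$0\to M/xM\to F/xF\to C/xC\to0$$
is exact. Induction and \eqref{eq:superficial} give $e_1(\q,C)\leq0$. If equality holds, induction also shows that $N=\Hom_{A_1}(M/xM,A_1)$ is MCM over $A_1$ and that $\Hom_{A_1}(F/xF,A_1)\to N$ is surjective. Since $F$ is free, the composite
$$F^\vee\longrightarrow M^\vee/xM^\vee\hookrightarrow\Hom_A(M,A_1)=N$$
is therefore surjective. It follows that $M^\vee/xM^\vee\cong N$, and that $F^\vee\to M^\vee$ is surjective by Nakayama's lemma. Finally, $x$ is a nonzerodivisor on $M^\vee$, so $M^\vee$ is MCM.
\end{proof}

The inequality in the next theorem is that of \cite{GHM}. We need the information about the case of equality.

\begin{theorem}
\label{thm:nonnegativity}
Let $R,Q,A,\q$ be as in Lemma \ref{lem:presentation}, with $R$ reduced and equidimensional of dimension $d\geq1$. Then $\overline{e}_1(Q)\geq0$. If equality holds, then $R^\vee$ is MCM.
\end{theorem}

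\begin{proof}
Choose generators $\phi_1,\dots,\phi_m$ of $R^\vee$, let $\Phi=(\phi_1,\dots,\phi_m)\colon R\to F=A^m$, and let $C$ be the cokernel of $\Phi$. For each minimal prime $P$ of $R$, the module $R/P$ is the quotient of $A$ by a minimal prime, so it embeds in $A$. As $R$ is reduced, the elements of $R^\vee$ have no common nonzero element in their kernels. Thus $\Phi$ is injective, and $e_0(\q,F)-e_0(\q,C)=e_0(Q)$.

Put $J_n=\Phi^{-1}(\q^nF)$. There is an exact sequence
$$0\to R/J_n\to F/\q^nF\to C/\q^nC\to0,$$
and $J_n\subseteq\overline{Q^n}$ by Proposition \ref{prop:closure}. Since $e_1(\q,F)=0$, we obtain
\begin{align*}
\ell(R/\overline{Q^{n+1}})&\leq\ell(R/J_{n+1})=\ell(F/\q^{n+1}F)-\ell(C/\q^{n+1}C)\\
&=e_0(Q)\binom{n+d}{d}+e_1(\q,C)\binom{n+d-1}{d-1}+o(n^{d-1}).
\end{align*}
As $\overline{e}_0(Q)=e_0(Q)$, this says that $\overline{e}_1(Q)\geq-e_1(\q,C)$. Both assertions now follow from Proposition \ref{prop:cokernel}, applied with $M=\Phi(R)\cong R$.
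\end{proof}

\subsection{Vanishing of $\overline{e}_1(Q)$}
Once $R$ is known to be Cohen-Macaulay, the theorem could be quoted from \cite{HM} and \cite{Go}. We give a direct argument instead, using a familiar computation with a socle element (compare \cite{Go, CPV}).

\begin{theorem}
\label{thm:vanishing}
Suppose that the completion of a local ring $(R,\m)$ is reduced and $S_2$, and that $R$ has a parameter ideal $Q$ with $\overline{e}_1(Q)=0$. Then $R$ is regular and $\nu(\m/Q)\leq1$.
\end{theorem}

\begin{proof}
Completion changes neither $\overline{e}_1(Q)$ nor the conclusions, so let $R$ be complete. If $d=\dim R$ is zero, then $R$ is a field, so let $d\geq1$. Choose $A$ and $\q$ by Lemma \ref{lem:presentation}; then $R$ is equidimensional and $R\cong R^{\vee\vee}$. By Theorem \ref{thm:nonnegativity} the module $R^\vee$ is MCM, hence so is $R^{\vee\vee}$. Thus $R$ is Cohen-Macaulay.

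Consequently $\ell(R/Q^{n+1})=e_0(Q)\binom{n+d}{d}$, and $Q^n/Q^{n+1}$ is free of rank $\binom{n+d-1}{d-1}$ over $R/Q$. From $\overline{Q}Q^n\subseteq\overline{Q^{n+1}}$ we get
\begin{equation}
\label{eq:CM}
\ell(R/\overline{Q^{n+1}})\leq\ell(R/\overline{Q}Q^n)=e_0(Q)\binom{n+d}{d}-\ell(\overline{Q}/Q)\binom{n+d-1}{d-1}.
\end{equation}
Hence $\ell(\overline{Q}/Q)\leq\overline{e}_1(Q)=0$, that is, $Q=\overline{Q}$.

Pick $u\in(Q:\m)\setminus Q$. Since $u\notin\overline{Q}$ and $\m$ is a faithful module, $u\m\not\subseteq Q\m$. So there is $y\in\m$ such that $uy$ is a minimal generator of $Q$, say $Q=(z_1,\dots,z_{d-1},uy)$. These $d$ generators form a regular sequence, so $u$ is a nonzerodivisor modulo $(z_1,\dots,z_{d-1})$. Therefore
$$\m=Q:u=(z_1,\dots,z_{d-1},y).$$
This shows that $R$ is regular and that $y$ generates $\m/Q$.
\end{proof}

We close with the conjecture of Ma and Quy, which plays no part in the proof above. Let $\widehat{R}$ be reduced, and let $B$ be a balanced big Cohen-Macaulay $R$-algebra. Write $I^B$ for the contraction of $IB$ to $R$, and assume that $I^B\subseteq\overline{I}$ for all $\m$-primary ideals $I$. Then $\ell(R/(Q^{n+1})^B)$ is eventually a polynomial, and its coefficients $e_i^B(Q)$ are defined in the same way as the $\overline{e}_i(Q)$, with $e_0^B(Q)=e_0(Q)$ \cite[Section 2.2]{MQ}. In characteristic $p>0$, the tight closures $(Q^{n+1})^*$ likewise define coefficients $e_i^*(Q)$. The ring $R$ is \emph{$\mathrm{BCM}_B$-rational} if it is Cohen-Macaulay and $H^d_\m(R)\to H^d_\m(B)$ is injective.

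\begin{corollary}
\label{cor:BCM}
Suppose that $\widehat{R}$ is reduced and $S_2$, and let $Q$ be a parameter ideal of $R$. If $B$ is as above and $e_1^B(Q)=0$, then $R$ is $\mathrm{BCM}_B$-rational. If $R$ is excellent of characteristic $p>0$ and $e_1^*(Q)=0$, then $R$ is $F$-rational.
\end{corollary}

\begin{proof}
We may assume that $d\geq1$. The $\m$-adic completion $\widehat{B}$ is balanced big Cohen-Macaulay over $\widehat{R}$ by \cite[Corollary 8.5.3]{BH}, and $\widehat{B}/Q^n\widehat{B}=B/Q^nB$. Form $J_n\subseteq\widehat{R}$ and $C$ as in the proof of Theorem \ref{thm:nonnegativity}. By Lemma \ref{lem:functional}, $J_n$ maps into $Q^n\widehat{B}$, so $\ell(R/(Q^n)^B)\leq\ell(\widehat{R}/J_n)$. The same length count gives $e_1^B(Q)\geq-e_1(\q,C)\geq0$. As before, $e_1^B(Q)=0$ then implies that $R$ is Cohen-Macaulay.

The rest follows the known Cohen-Macaulay case \cite[Proposition 3.13]{MQ}. Since $Q^BQ^n\subseteq(Q^{n+1})^B$, the computation \eqref{eq:CM} gives $Q^B=Q$. So the composite $R/Q\to B/QB\to H^d_\m(B)$ is injective. The image of $R/Q$ in $H^d_\m(R)$ contains the socle, and therefore $H^d_\m(R)\to H^d_\m(B)$ is injective.

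For the last assertion, one can choose $B$ so that $I^B=I^*$ for all ideals $I$ \cite[Remark 2.4]{MQ}. Then $R$ is Cohen-Macaulay and $Q^*=Q$, which implies that $R$ is $F$-rational \cite[Section 10.3]{BH}.
\end{proof}

\end{document}
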